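\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Comment on the Cosmological Bounds on a Light Vector Boson \\
Coupled to Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In Ref.~\cite{Ahlgren}, Ahlgren, Ohlsson, and Zhou used Big Bang
Nucleosynthesis (BBN) to constrain the interaction ${\cal L} \supset
g_\nu \overline{\nu}_{\rm L} \gamma^\mu \nu_{\rm L} V_\mu$ between
ordinary neutrinos and a light vector boson $V$~\cite{Aarssen}. With
$\hat m \equiv m_V/{\rm MeV} \lesssim 1$, they found that $\nu +
\overline{\nu} \to V$ thermalizes $V$ before BBN if $g_\nu > 1.5 \times
10^{-10}/\hat m$.

Since then, the BBN bound has been refined~\cite{Huang}, and smaller
couplings have been probed through the effective neutrino number
$N_{\rm eff}$ of the cosmic microwave background
(CMB)~\cite{Escudero,LiXu,Esseili}. The best reach known to us for
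keV--MeV masses follows from Li and Xu~\cite{LiXu}. They obtain $\Delta
N_{\rm eff} \approx 0.04\,(g_\nu/10^{-13})(m_V/{\rm keV})^{-1/2}$ at weak
coupling, saturating at $0.242$. Current CMB, galaxy-survey, and helium
data give $N_{\rm eff} = 3.02 \pm 0.11$ with no assumption about
BBN~\cite{Loverde}. For a Gaussian likelihood restricted to $N_{\rm eff}
\geq 3.044$, this means
\begin{equation}
\Delta N_{\rm eff} < 0.20 \quad (95\%~{\rm C.L.}) \, .
\label{eq:data}
\end{equation}
(The tighter limit of Ref.~\cite{Goldstein} assumes that the extra
radiation is already present during BBN.) Inverse decays therefore reach
at best $g_\nu \approx 1.6 \times 10^{-11}\,\hat m^{1/2}$.

However, the neutrino current is not conserved by charged weak
interactions, so the emission of a longitudinal $V$ is enhanced by
$1/m_V^2$. This effect is well known from laboratory
bounds~\cite{Laha,Dror,Kelly,Altmannshofer}, but it is absent from the
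cosmological analyses above. It is also known that a primordial population
of bosons, whether postulated or generated by additional physics, raises
$N_{\rm eff}$ when it decays late into
neutrinos~\cite{Witte,Krnjaic,Sandner,LiYu}.

Here, we show that the coupling $g_\nu$ itself creates such a population
through scatterings involving $W$ bosons. For $1~{\rm keV} \leq m_V \leq
1~{\rm MeV}$, this excludes
\begin{equation}
\max\{2,\, 7\hat m\} \times 10^{-14} < \frac{g_\nu}{\hat m^{1/2}}
< 1.2 \times 10^{-11} \, .
\label{eq:main}
\end{equation}
The whole band lies below the reach of inverse decays, and its lower edge
does so by a factor of about $200$ to $800$. We assume that $V$ couples
equally to the three left-handed neutrinos and not to charged leptons,
that this description holds up to a few TeV, and that the standard
radiation era began at a temperature $T \geq M_W$. Rates are computed at
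tree level with Maxwell--Boltzmann statistics and vacuum masses, and
neutrino decoupling is taken to be instantaneous. We return to these
assumptions at the end.

We begin with the amplitude. A longitudinal $V$ with momentum $q \gg m_V$
has polarization vector $q^\mu/m_V + {\cal O}(m_V/q)$. When it is attached
to the neutrino leg of a $W\ell\nu$ vertex, it cancels the neutrino
propagator, since
\begin{equation}
\overline{u}(p)\, \gamma\!\cdot\! q\;
\frac{\gamma\cdot(p-q)}{(p-q)^2} = -\overline{u}(p) \, .
\end{equation}
No diagram with $V$ on the charged lepton compensates for this term. What
remains is the ordinary weak vertex divided by $\Lambda \equiv m_V/g_\nu$.
For massless leptons, the spin-summed squared amplitude in every crossed
channel is thus
\begin{equation}
|{\cal M}|^2 = \frac{4}{\Lambda^2 v^2} \left[ M_W^2\, p_\ell \cdot p_\nu
+ 2 (p_\ell \cdot p_W)(p_\nu \cdot p_W) \right] ,
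\label{eq:amp}
\end{equation}
where $v = 246.2~{\rm GeV}$. As a check, Eq.~(\ref{eq:amp}) gives
$\Gamma(W \to \ell\nu V)/\Gamma(W \to \ell\nu) = 3M_W^2/(256\pi^2
\Lambda^2)$, in agreement with the result for the equivalent axion
coupling in Ref.~\cite{Altmannshofer}.

In the plasma, $V$ is absorbed in six channels of the type $V + W \to \ell
+ \nu$, and in twelve channels of the types $V + \ell \to W + \nu$ and $V
+ \nu \to W + \ell$. Averaged over angles in the center-of-mass frame, the
bracket in Eq.~(\ref{eq:amp}) equals $(s^2 + 10 s M_W^2 + M_W^4)/12$ for a
$W$ target and $(s - M_W^2)(s + 2M_W^2)/4$ for a lepton target. The
two-body phase-space volumes are $1/(8\pi)$ and $(1 - M_W^2/s)/(8\pi)$,
respectively. Multiplying these factors and summing over channels, we find
\begin{align}
w_W(s) &= \frac{s^2 + 10 s M_W^2 + M_W^4}{4\pi \Lambda^2 v^2} \, ,
\label{eq:wW} \\
w_\ell(s) &= \frac{3 (s - M_W^2)^2 (s + 2M_W^2)}{2\pi \Lambda^2 v^2 s}
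\, \theta(s - M_W^2) \, .
\label{eq:wl}
\end{align}
The absorption rate is $\Gamma_W + \Gamma_\ell$, with
\begin{equation}
\Gamma_i = \frac{1}{2q} \int \frac{d^3p\; e^{-E/T}}{(2\pi)^3\, 2E}\,
w_i(s) \equiv \frac{T^5\, G_i(y,z)}{8\pi^3 \Lambda^2 v^2} \, ,
\label{eq:rate}
\end{equation}
where $(E,{\bf p})$ is the four-momentum of the target, $y = q/T$, and $z
= M_W/T$.

This rate has a simple lower bound that holds at all momenta. With $x = s
- M_W^2$, the numerator in Eq.~(\ref{eq:wW}) is $12 M_W^4 + 12 M_W^2 x +
x^2$. Averaging over the direction of ${\bf p}$ gives $\langle x \rangle =
2qE$ and $\langle x^2 \rangle = 4q^2(E^2 + p^2/3)$, and hence
\begin{equation}
G_W = \frac{3 z^5 K_1(z)}{y} + 6 z^4 K_2(z) + y z^3 K_3(z) \, ,
\label{eq:GW}
\end{equation}
where $K_n$ are modified Bessel functions. For a lepton target, we use the
identity
\begin{align}
\frac{(s - M_W^2)^2 (s + 2M_W^2)}{s} &= s^2 - \frac{9}{8} s M_W^2
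\nonumber \\
&\quad + \frac{2M_W^2}{s} \Big( M_W^2 - \frac{3s}{4} \Big)^2 .
\end{align}
The last term is nonnegative, and $s^2 - 9sM_W^2/8$ is negative below
threshold. We can therefore drop both the last term and the step function
to obtain a lower bound. For a massless target, Eq.~(\ref{eq:rate})
reduces to $\Gamma_\ell = T (32\pi^2 q^2)^{-1} \int_0^\infty ds\,
e^{-s/(4qT)} w_\ell(s)$, so that
\begin{equation}
G_\ell \geq 48 y - \frac{27}{4} z^2 \, .
\label{eq:Gl}
\end{equation}
Each function $z^n K_n(z)$ is decreasing. For $z \leq 2.5$, their values
at $z = 2.5$ imply $zK_1 > 0.1847$, $z^2K_2 > 0.7591$, and $z^3K_3 >
4.191$. Adding Eqs.~(\ref{eq:GW}) and (\ref{eq:Gl}) and setting $b =
z^2/y$, we arrive at
\begin{equation}
\frac{G_W + G_\ell}{y} > 52.19 - 2.196\, b + 0.554\, b^2 > 50
\label{eq:fifty}
\end{equation}
for all $y$ and all $T \geq T_1 \equiv 0.4 M_W$. For comparison, the
left-hand side tends to $56$ as $z \to 0$.

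Next, we solve the non-integrated Boltzmann equation for the distribution
function $F$ of the longitudinal mode. By detailed balance, $\dot F =
(\Gamma_W + \Gamma_\ell)(e^{-y} - F)$ at fixed comoving momentum. As usual
in ultraviolet freeze-in~\cite{Elahi}, the highest temperatures dominate.
We count only the interval $T_1 < T < T_*$ with $T_* = M_W$, which lies
well inside the broken electroweak phase. Any population present at $T_*$
would increase $F$. In this interval, the number of relativistic degrees
of freedom is $g_* \approx 90$--$100$~\cite{Borsanyi}. We take the
conservative value $100$, so that $H = 16.6\, T^2/M_{\rm Pl}$ with $M_{\rm
Pl} = 1.22 \times 10^{19}~{\rm GeV}$. Using $dt = -dT/(HT)$ and
Eq.~(\ref{eq:fifty}), we obtain $F \geq e^{-y}(1 - e^{-cy})$ at $T_1$,
where
\begin{equation}
c = \frac{50\, M_{\rm Pl} (T_*^3 - T_1^3)}
{16.6 \times 24\pi^3 \Lambda^2 v^2}
= \left( \frac{g_\nu}{1.59 \times 10^{-12}\, \hat m} \right)^2 .
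\label{eq:c}
\end{equation}
Until neutrinos decouple, further interactions only move $F$ toward the
equilibrium distribution, which lies above this bound. Let $T_\nu$ be the
standard neutrino temperature, and normalize the scale factor to $a =
1/T_\nu$ from decoupling onward. Integrating over momenta and including
the entropy dilution factor $r = 10.75/100$, we find that the comoving
number density at decoupling satisfies
\begin{equation}
a^3 n_V \geq \frac{r}{\pi^2}\, B(c) \, , \qquad
B(c) \equiv 1 - \frac{1}{(1 + c)^3} \, .
\label{eq:number}
\end{equation}

These bosons later decay into neutrinos with width $\Gamma_V = g_\nu^2
m_V/(8\pi)$, or lifetime $\tau_V = 1.65 \times 10^{-20}~{\rm s}/(g_\nu^2
\hat m)$. Throughout the band (\ref{eq:main}), $\tau_V > 100~{\rm s}$, so
the decays occur long after decoupling, which we take as $t = 0$. Inverse
decays, Pauli blocking, and time dilation all increase $F$ relative to
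free decay at rest. Hence $F(t) \geq F(0)\, e^{-\Gamma_V t}$, whatever the
neutrino spectra are. Write $k = aq$ and $\epsilon = (k^2 + a^2
m_V^2)^{1/2}$. The continuity equation for the decoupled $\nu$--$V$ system
gives~\cite{LiXu}
\begin{align}
\frac{d}{dt} \big[ a^4 (\rho_\nu + \rho_V) \big]
&= H a^4 (\rho_V - 3P_V) \nonumber \\
&\geq \int \frac{d^3k}{(2\pi)^3}\, F \dot\epsilon \, ,
\end{align}
where we have dropped the positive contribution of the transverse modes.
We integrate over time, add the energy of $V$ at $t = 0$, insert the bound
on $F(t)$, and integrate by parts. The final excess of comoving energy
then obeys
\begin{equation}
\Delta(a^4\rho) \geq \int \frac{d^3k}{(2\pi)^3}\, F(0)
\int_0^\infty dt\, \Gamma_V e^{-\Gamma_V t}\, \epsilon(t) \, .
\end{equation}
After decoupling, $H \geq \kappa/(a^2 M_{\rm Pl})$ with $\kappa = 5.44$,
and therefore $\epsilon \geq a m_V \geq m_V (2\kappa t/M_{\rm Pl})^{1/2}$.
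The time integral, which is familiar from the theory of decaying
relics~\cite{Scherrer}, is thus at least $(2\pi/g_\nu)(\kappa m_V/M_{\rm
Pl})^{1/2}$. Using Eq.~(\ref{eq:number}) and dividing by the comoving
energy $7\pi^2/120$ of one neutrino species, we get
\begin{equation}
\Delta N_{\rm eff} \geq
\frac{2.5 \times 10^{-12}\, \hat m^{1/2}}{g_\nu}\, B(c) \, .
\label{eq:Neff}
\end{equation}
For $c \ll 1$, the right-hand side is $0.30\,(g_\nu/10^{-13})\, \hat
m^{-3/2}$, which is more than $200/\hat m$ times the contribution of
inverse decays.

We can now establish Eq.~(\ref{eq:main}). Since $d\ln B/d\ln c =
3/[(1+c)(3 + 3c + c^2)]$ is decreasing, the right-hand side of
Eq.~(\ref{eq:Neff}) has a single maximum as a function of $g_\nu$. For
$\hat m \leq 1$, it exceeds $0.20$ at both $g_\nu = 7 \times 10^{-14}\,
\hat m^{3/2}$ and $g_\nu = 1.2 \times 10^{-11}\, \hat m^{1/2}$, and thus
everywhere in between. If $\tau_V \leq 3 \times 10^9~{\rm s}$, the decays
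end deep in the radiation era and limits on $\Delta N_{\rm eff}$ apply
directly~\cite{Sobotka}, so Eq.~(\ref{eq:data}) excludes these couplings.
This covers the entire band for $m_V \geq 0.12~{\rm MeV}$, and its part
with $g_\nu \geq 2.4 \times 10^{-15}\, \hat m^{-1/2}$ for smaller masses.

For longer lifetimes, $V$ acts as decaying cold matter. Its number per
unit entropy is at least $45 B/(200\pi^4)$, while the observed dark matter
has a mass per unit entropy of $0.44~{\rm eV}$. Before the decays,
therefore,
\begin{equation}
\rho_V/\rho_{\rm DM} \geq 5.2 \times 10^3\, \hat m\, B(c) > 1.8 \, ,
\label{eq:DM}
\end{equation}
where the last step holds for $g_\nu > 2 \times 10^{-14}\, \hat m^{1/2}$
and $m_V \geq 1~{\rm keV}$. If $\tau_V > 10^{15}~{\rm s}$, then $V$
survives recombination and by itself exceeds the measured dark-matter
density. If $3 \times 10^9~{\rm s} < \tau_V \leq 10^{15}~{\rm s}$, then
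$\rho_{\rm DM}$ is at least $2.2\%$ of the standard total density when $H
= \Gamma_V$, so the undecayed density of $V$ amounts to about $4\%$ or
more. Sobotka {\it et al.}~\cite{Sobotka} limit this fraction to $3\%$ at
$2\sigma$, after marginalizing over lifetimes between $3 \times 10^4~{\rm
s}$ and $10^{15}~{\rm s}$. With their limit, the rest of the band is
excluded. Table~\ref{tab:limits} compares the result with the earlier
bounds.

\begin{table*}[t]
\caption{Values of $g_\nu$ probed by cosmology. The second column is the
thermalization threshold of Ref.~\cite{Ahlgren}. The third combines the
weak-coupling formula of Ref.~\cite{LiXu} with Eq.~(\ref{eq:data}), and is
optimistic because it ignores saturation. The last two give the band
excluded by Eq.~(\ref{eq:main}), which assumes that the radiation era
began at $T \geq M_W$. \label{tab:limits}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
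$m_V$ (MeV) & Inverse decays, BBN & Inverse decays, CMB &
Lower edge of band & Upper edge of band \\ \hline
$0.001$ & $1.5\times10^{-7}$ & $5.0\times10^{-13}$ &
$6.3\times10^{-16}$ & $3.8\times10^{-13}$ \\
$0.05$ & $3.0\times10^{-9}$ & $3.5\times10^{-12}$ &
$4.5\times10^{-15}$ & $2.7\times10^{-12}$ \\
$0.5$ & $3.0\times10^{-10}$ & $1.1\times10^{-11}$ &
$2.5\times10^{-14}$ & $8.5\times10^{-12}$ \\
$1$ & $1.5\times10^{-10}$ & $1.6\times10^{-11}$ &
$7.0\times10^{-14}$ & $1.2\times10^{-11}$
\end{tabular}
\end{ruledtabular}
\end{table*}

The new population also matters between the band and the BBN bound. There
$c > 50$, so the longitudinal mode is thermalized, and its temperature at
neutrino decoupling is at least $r^{1/3} T_\nu$. The comoving entropy of
the $\nu$--$V$ system cannot decrease. At a given energy, the entropy of
the final neutrinos is largest for a thermal spectrum, for which it scales
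as $\rho_\nu^{3/4}$. Consequently, for all these couplings,
\begin{equation}
\Delta N_{\rm eff} \geq 3 \left[ (1 + 4r/21)^{4/3} - 1 \right]
\approx 0.08 \, .
\label{eq:floor}
\end{equation}
For $g_\nu \gg 10^{-10}\, \hat m^{1/2}$, $V$ equilibrates with the
neutrinos while it is still relativistic. Without a primordial population,
the neutrino temperature and chemical potential in units of $T_\nu$ are
$(1.208, -1.166)$ after equilibration and $(1.092, -0.3133)$ after the
adiabatic decay of $V$~\cite{LiXu}. The longitudinal mode adds $\delta U =
\pi^2 r^{4/3}/30 = 0.0168$ to the comoving energy, and $\delta N =
2\zeta(3) r/\pi^2 = 0.0262$ to the conserved number $a^3(n_\nu +
n_{\overline{\nu}} + 2n_V)$. To first order, the entropy grows by $\delta
S = (\delta U + 1.166\, \delta N)/1.208 = 0.0392$, and the final energy by
$1.092\, \delta S - 0.3133\, \delta N = 0.0346$. The saturation value of
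$\Delta N_{\rm eff}$ thus rises from $0.242$ to about $0.30$, well above
the limit (\ref{eq:data}). In the transition between the upper edge of the
band and this equilibrium regime, we establish only Eqs.~(\ref{eq:Neff})
and (\ref{eq:floor}). We expect the transition region to be excluded too,
but we have not solved the coupled Boltzmann equations there and do not
claim it.

Note that the production rate is a leading-order result. For $z \to 0$,
each external energy is distributed as $E^3 e^{-E/T}$, so the mean
occupation number is $1/16$ and quantum statistics is a correction of
order $10\%$. Thermal corrections to $v^2$ and $M_W^2$ are of order
$(T/160~{\rm GeV})^2 \lesssim 25\%$. The coefficients $7$ and $2$ in
Eq.~(\ref{eq:main}) scale as the inverse and the inverse square root of
the integrated rate, respectively, while the upper edge is insensitive to
it. We therefore estimate an uncertainty of about $30\%$ on the lower
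edge. If the radiation era began only at $T_* = 50~{\rm GeV}$, then $c$ is
smaller by a factor of $5.3$, and the gain over inverse decays is still a
factor of about $40$ to $340$. For a general flavor structure, both
production and decay are obtained by replacing $3g_\nu^2$ with
$\sum_{\alpha\beta} |g_{\alpha\beta}|^2$, so Eq.~(\ref{eq:main}) carries
over.

Finally, a purely neutrinophilic coupling respects electroweak gauge
invariance if it arises from the operator $(\overline{L}
\widetilde{\Phi}) \gamma^\mu (\widetilde{\Phi}^\dagger L)
V_\mu$~\cite{Kelly}, where $L$ and $\Phi$ are the lepton and Higgs
doublets. This operator opens further channels with a Higgs boson. Like
$W \to \ell\nu V$, they only add to the rate that we have kept. The
relevant collisions have $\sqrt{s} \lesssim 1~{\rm TeV}$, and $\Lambda > 2
\times 10^6~{\rm GeV}$ in the band, so the amplitudes $|{\cal M}| \sim
s/(\Lambda v)$ are far below the unitarity limit. Our bound does not apply
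if the coupling is generated by states lighter than the collision
energies, such as light sterile neutrinos. Nor does it apply if the
longitudinal mode is sterile, or if $V$ couples equally to neutrinos and
left-handed charged leptons. In those cases, one must rely on inverse
decays~\cite{Ahlgren,Huang,Escudero,LiXu,Esseili}.

\end{document}
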